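\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Choquard equations with supercritical growth]{Existence of solutions for nonlinear Choquard equations with supercritical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


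\begin{abstract}
We show that for $N\ge3$ the nonlinear Choquard equation
$$
-\Delta u+u=\bigl(I_\alpha*F(u)\bigr)F'(u)\qquad\text{in }\R^N
$$
has infinitely many solutions of finite energy under assumptions which concern only the behaviour of $F$ near $0$. The nonlinearity may be Sobolev supercritical at infinity, and no parameter has to be small or large. The exponent in our condition at $0$ is optimal for the Newtonian potential in dimensions three and four, for the kernel $1/|x|$ in every dimension, and whenever $\alpha\ge5$. For the Newtonian potential on $\R^3$ we obtain an even convex polynomial $F$ for which there are infinitely many bounded solutions but no nontrivial radial or positive one, and an even convex $F$ of critical growth for which groundstates exist and are all nonradial and sign-changing.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the role of growth conditions in the existence theory for the nonlinear Choquard equation
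\begin{equation}\label{p}\tag{$\mathcal C$}
-\Delta u+u=\bigl(I_\alpha*F(u)\bigr)F'(u)\qquad\text{in }\R^N.
\end{equation}
Here $F\in C^1(\R,\R)$, $\alpha\in(0,N)$, and
\[
I_\alpha(x)=\frac{\Gamma\bigl(\frac{N-\alpha}2\bigr)}{\Gamma\bigl(\frac\alpha2\bigr)\pi^{\frac N2}2^\alpha|x|^{N-\alpha}}
\]
is the Riesz potential. By a solution we mean a function $u\in H^1(\R^N)$ with $F(u)\in L^{2N/(N+\alpha)}(\R^N)$ which satisfies \eqref{p} in the sense of distributions. Its energy is
\[
\cI(u)=\frac12\int_{\R^N}\bigl(|\nabla u|^2+|u|^2\bigr)-\frac12\int_{\R^N}\bigl(I_\alpha*F(u)\bigr)F(u).
\]
A \emph{groundstate} is a nontrivial solution of least energy among all nontrivial solutions.

When $N=3$, $\alpha=2$ and $F$ is quadratic, \eqref{p} is the equation of the Pekar polaron and of self-gravitating quantum matter, which was solved by Lieb \cite{lie} and Lions \cite{lio}; we refer to \cite{mv17} for its history. For $N\ge3$ and $F(s)=|s|^p$, nontrivial solutions exist exactly when
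\[
1+\frac\alpha N<p<\bar p:=\frac{N+\alpha}{N-2}
\]
(see \cite{mv13}; for the uniqueness of positive solutions see the recent works \cite{flz,xzz}). For nonhomogeneous nonlinearities, Moroz and Van Schaftingen \cite{mv15} obtained a groundstate under the following conditions of Berestycki--Lions type \cite{bl}:
\begin{itemize}
\item[$(F_0)$] $F$ does not vanish identically;
\item[$(F_1)$] $F(0)=0$ and $|sF'(s)|\le C\bigl(|s|^{1+\frac\alpha N}+|s|^{\bar p}\bigr)$ for every $s\in\R$;
\item[$(F_2)$] $\lim_{s\to0}F(s)/|s|^{1+\frac\alpha N}=0$ and $\lim_{|s|\to\infty}F(s)/|s|^{\bar p}=0$.
\end{itemize}
Battaglia and Van Schaftingen \cite{bv} proved the corresponding theorem in the plane, where the power $|s|^{\bar p}$ gives way to the exponential growth of the Moser--Trudinger inequality. For even $F$, assumptions of this kind also yield infinitely many radial solutions \cite{cgt} and solutions with the symmetry of a reflection group \cite{xia}.

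In \cite{mv15,bv} these hypotheses are called ``almost necessary'', because they are necessary for pure powers. This leaves open whether a nonlinearity which is subcritical near $0$ has to be restricted at infinity at all. For the local equation
\begin{equation}\label{loc}
-\Delta u+u=G'(u)\qquad\text{in }\R^N
\end{equation}
it has to. Indeed, let $G(s)=|s|^p+\lambda|s|^r$ with $2<p<\frac{2N}{N-2}<r$. By the Poho\v zaev identity, a bounded solution $u\in H^1(\R^N)$ satisfies $\int u^2=\int\bigl(NG(u)-\frac{N-2}2uG'(u)\bigr)$. For large $\lambda$ the last integrand is at most $u^2/2$, so that $u=0$. For Choquard equations with critical growth, groundstates have been obtained when the lower order term is strong enough \cite{cz,lm}, and thresholds of Brezis--Nirenberg type do occur \cite{ma}. Supercritical nonlinearities are usually handled by a truncation which is removed by making a parameter large, as in \cite{cw} for local problems.

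We show that the Choquard equation behaves differently from \eqref{loc}: solutions exist with no assumption at infinity. Let $N\ge3$ and $n=\lfloor N/2\rfloor$, and set
\begin{equation}\label{q}
q=\begin{cases}
\bar p&\text{if }\alpha\ge N-n,\\
\min\bigl\{\bar p,\,1+\frac{\alpha}{N-n}\bigr\}&\text{if }\alpha<N-n.
\end{cases}
\end{equation}
We shall assume that:
\begin{itemize}
\item[$(H_0)$] $F$ is even in a neighbourhood of $0$;
\item[$(H_1)$] $F'(s)=O\bigl(|s|^{\frac\alpha N}\bigr)$ and $F(s)=o\bigl(|s|^{1+\frac\alpha N}\bigr)$ as $s\to0$;
\item[$(H_2)$] $\limsup_{s\to0}|F(s)|/|s|^q=+\infty$.
\end{itemize}

\begin{theorem}\label{main}
Let $N\ge3$ and $\alpha\in(0,N)$. If $F\in C^1(\R,\R)$ satisfies $(H_0)$, $(H_1)$ and $(H_2)$, then \eqref{p} has a sequence of solutions $(u_j)_{j\in\N}$ in $H^1(\R^N)\cap L^\infty(\R^N)$ such that
\[
\lim_{j\to\infty}\|u_j\|_{L^\infty}=0\qquad\text{and}\qquad\lim_{j\to\infty}\cI(u_j)=+\infty.
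\]
Each $u_j$ is odd with respect to a hyperplane.
\end{theorem}

The hypotheses involve no sign, monotonicity or Ambrosetti--Rabinowitz condition. They are unchanged when $F$ is multiplied by a constant, so by scaling the theorem also holds with $-\Delta u+\omega u$ on the left-hand side, for every $\omega>0$. Since $q>1+\frac\alpha N$, they can be met for every $N$ and $\alpha$. For example, when $N=3$ and $\alpha=2$ the theorem applies to $F(s)=s^2+\lambda|s|^r$ for all $r>2$ and $\lambda\in\R$, and to $F(s)=e^{s^2}-1$.

We have $q=\bar p$ if and only if
\begin{equation}\label{range}
\alpha\ge N-n\qquad\text{or}\qquad(n-2)\alpha\ge2(N-n).
\end{equation}
This covers the Newtonian case $\alpha=2$ for $N\in\{3,4\}$, the case $\alpha=N-1$, and every $\alpha\ge5$. In the range \eqref{range} the condition $(H_2)$ only says that $F$ is not $O(|s|^{\bar p})$, and the power $|s|^{\bar p}$ shows that it cannot be relaxed to $\limsup_{s\to0}|F(s)|/|s|^{\bar p}>0$. For nonlinearities with a power behaviour at $0$ we get a characterization.

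\begin{corollary}\label{iff}
Let $N\ge3$ and assume \eqref{range}. Let $F\in C^1(\R,\R)$ be even with $F(0)=0$, and suppose that $F'(s)/s^{p-1}$ has a finite nonzero limit as $s\searrow0$, where $p>1+\frac\alpha N$ and $p\ne\bar p$. Then \eqref{p} has a sequence of nontrivial solutions converging uniformly to $0$ if and only if $p<\bar p$.
\end{corollary}

Outside the range \eqref{range}, we do not know whether $q$ can be replaced by $\bar p$ in Theorem~\ref{main}.

The solutions of Theorem~\ref{main} cannot in general be replaced by radial or positive ones.

\begin{theorem}\label{poly}
Let $N=3$, $\alpha=2$ and $F(s)=s^4+(2s)^8$. Then \eqref{p} has a sequence of bounded solutions whose energies tend to infinity. Every nontrivial bounded solution changes sign and is not radial with respect to any point.
\end{theorem}

The symmetry can break even for groundstates, within the growth condition $(F_1)$.

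\begin{theorem}\label{ground}
Let $N=3$ and $\alpha=2$. There exists an even convex function $F\in C^1(\R,\R)$ satisfying $(F_0)$ and $(F_1)$ such that \eqref{p} has a groundstate, and every groundstate changes sign and is not radial with respect to any point.
\end{theorem}

Theorem~\ref{ground} should be compared with \cite[Propositions 5.2 and 5.3]{mv15} and with the last proposition of \cite{bv}, where groundstates are shown to be radial and of constant sign when $F$ is even and monotone on $(0,\infty)$. Those proofs use the fact that groundstates lie at the mountain-pass level, which is established under a subcriticality condition. By Theorem~\ref{ground}, the conclusion does not follow from $(F_1)$ alone, as it is stated in the preprint version of \cite{mv15}.

\medskip

The mechanism behind Theorem~\ref{main} is most easily described for $N=3$ and $\alpha=2$. Place $2m$ bumps of unit width, of height $a$ and of alternating signs along a circle of radius $m$. As $F$ is even, their contributions to $I_2*F(u)$ add up, and the potential on the circle is of order $F(a)\log m$. The two terms of the energy balance when $F(a)^2\log m\approx a^2$, so the amplitude needed to sustain a solution tends to $0$ as $m\to\infty$. In general we use an $n$-dimensional torus of bumps, and we thicken it when this lowers the energy.

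Accordingly, we truncate $F$ and consider the mountain-pass level $b_m$ among the functions which have the symmetries of $\sin m\theta$ in each of $n$ orthogonal planes. We bound $b_m$ from above, and we construct a Poho\v zaev--Palais--Smale sequence at this level by the method of Jeanjean \cite{jea}, as in \cite{mv15,bv} (Proposition~\ref{pps}). We do not need this sequence to be compact. A weak limit of its translates may lose some of the symmetries, but the energy \emph{per chamber} of the symmetry group remains controlled (Proposition~\ref{conv}). The main step is an $\varepsilon$-regularity estimate which is uniform in $m$ (Proposition~\ref{eps}): a symmetric solution which reaches a given height must carry more energy per chamber than our test functions do. The truncation is therefore inactive.

Sign-changing solutions of Choquard equations were obtained from finite symmetry groups in \cite{cs,gv,xw,xia}, in subcritical settings. The use of the order of a rotation group as a large parameter goes back to Wei and Yan \cite{wy}, and was applied to critical Choquard equations with a potential in \cite{gmyz}. The logarithmic self-attraction of large rings appears in the physical study of rotating Bose stars \cite{dlppt}. Existence results under hypotheses at $0$ only are classical for \emph{sublinear} problems \cite{kaj}, where the energies tend to $0$; here they diverge. To our knowledge, it had not been observed that the nonlocal interaction forces the amplitude to zero and thereby removes the growth restriction.

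Section~\ref{sectionPreliminaries} collects the known results that we use and an estimate for symmetric potentials. The Poho\v zaev--Palais--Smale sequence is built in Section~\ref{sectionPPS} and its limit is studied in Section~\ref{sectionConvergence}. Theorem~\ref{main} and Corollary~\ref{iff} are proved in Section~\ref{sectionSmall}, and Theorems~\ref{poly} and~\ref{ground} in Section~\ref{sectionBreaking}.

\section{Preliminaries}\label{sectionPreliminaries}

From now on $N\ge3$. We write $\mu=N-\alpha$, $\|u\|^2=\int_{\R^N}(|\nabla u|^2+|u|^2)$ and
\[
\cD(\sigma)=\int_{\R^N}(I_\alpha*\sigma)\sigma=\int_{\R^N}|I_{\alpha/2}*\sigma|^2.
\]
By the Hardy--Littlewood--Sobolev inequality, $\cD$ is a bounded nonnegative quadratic form on $L^{2N/(N+\alpha)}(\R^N)$. The Poho\v zaev functional is
\[
\cP(u)=\frac{N-2}2\int_{\R^N}|\nabla u|^2+\frac N2\int_{\R^N}|u|^2-\frac{N+\alpha}2\cD(F(u)),
\]
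and it satisfies
\begin{equation}\label{IP}
\cI(u)-\frac{\cP(u)}{N+\alpha}=\frac{\alpha+2}{2(N+\alpha)}\int_{\R^N}|\nabla u|^2+\frac{\alpha}{2(N+\alpha)}\int_{\R^N}|u|^2.
\end{equation}
We shall use the following results from \cite[Propositions 2.1 and 2.2, and Section 3]{mv15}.

\begin{proposition}[Moroz and Van Schaftingen]\label{mvs}
Assume that $F$ satisfies $(F_0)$ and $(F_1)$. Then $\cI$ is of class $C^1$ on $H^1(\R^N)$, and the following hold.
\begin{enumerate}
\item[(a)] The infimum of $\max_{[0,1]}\cI\circ\gamma$ over the continuous paths $\gamma$ in $H^1(\R^N)$ with $\gamma(0)=0$ and $\cI(\gamma(1))<0$ is positive.
\item[(b)] Every solution $u$ of \eqref{p} belongs to $W^{2,r}_{\mathrm{loc}}(\R^N)$ for every $r<\infty$ and to $L^r(\R^N)$ for $2\le r<\frac N\alpha\frac{2N}{N-2}$, and satisfies $\cP(u)=0$.
\item[(c)] Assume also $(F_2)$. If $\cI(v_j)$ is bounded, $\cI'(v_j)\to0$ in $H^1(\R^N)'$ and $\cP(v_j)\to0$, then along a subsequence either $v_j\to0$ in $H^1(\R^N)$, or there are points $x_j\in\R^N$ such that $v_j(\cdot+x_j)$ converges weakly in $H^1(\R^N)$ to a nontrivial solution of \eqref{p}.
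\end{enumerate}
\end{proposition}

The identities $\cP(u)=0$ and $\cI'(u)[u]=0$ show that every solution satisfies
\begin{gather}
\frac{N-2}{N+\alpha}\|u\|^2\le\cD(F(u))\le\|u\|^2,\label{Du}\\
2\int_{\R^N}|u|^2=(N-2)\int_{\R^N}\bigl(I_\alpha*F(u)\bigr)\bigl(\bar pF(u)-uF'(u)\bigr).\label{virial}
\end{gather}
These relations remain true for bounded solutions when $F$ satisfies only $(H_1)$, since $F$ can be cut off away from the range of $u$.

The next estimate expresses that a symmetric charge cannot create a large potential at one point without doing so along the whole orbit of that point.

\begin{proposition}\label{orbit}
There exists $C=C_{N,\alpha}$ with the following property. If $\cG$ is a finite subgroup of $O(N)$ and $\sigma\in L^{2N/(N+\alpha)}(\R^N)\cap L^\infty(\R^N)$ is $\cG$-invariant, then for every $x\in\R^N$ and $t>0$,
\[
|(I_\alpha*\sigma)(x)|\le Ct^\alpha\|\sigma\|_{L^\infty}+C\biggl(\frac{\cD(\sigma)}{\#\cG}\sum_{g\in\cG}\frac1{(t+|gx-x|)^\mu}\biggr)^{\frac12}.
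\]
\end{proposition}

\begin{proof}
Since $I_\alpha\in L^1+L^{2N/(N-\alpha)}$, the function $V=I_\alpha*\sigma$ is bounded and continuous. Fix a radial function $\eta\in C_c^\infty(\R^N)$ of integral $1$ whose moments of orders $1,\dots,N$ vanish, and let $\eta_t=t^{-N}\eta(\cdot/t)$. By Taylor's formula, $(I_\alpha-\eta*I_\alpha)(x)=O(|x|^{-\mu-N-1})$ at infinity, so this function is integrable on $\R^N$. By scaling,
\[
|V(x)-(\eta_t*V)(x)|\le\|I_\alpha-\eta_t*I_\alpha\|_{L^1}\|\sigma\|_{L^\infty}=Ct^\alpha\|\sigma\|_{L^\infty}.
\]
Let $\nu=\frac1{\#\cG}\sum_{g\in\cG}\eta_t(\cdot-gx)$. As $\eta_t*V$ is $\cG$-invariant, the Cauchy--Schwarz inequality for $\cD$ gives
\[
|(\eta_t*V)(x)|=\Bigl|\int_{\R^N}V\nu\Bigr|\le\cD(\sigma)^{\frac12}\cD(\nu)^{\frac12}.
\]
Finally, $\cD(\nu)=\frac1{\#\cG}\sum_{g\in\cG}(\eta_t*\eta_t*I_\alpha)(gx-x)$, and $|(\eta_t*\eta_t*I_\alpha)(\xi)|\le C(t+|\xi|)^{-\mu}$ for every $\xi\in\R^N$.
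\end{proof}

We now describe the symmetries. We write points of $\R^N$ as $x=(z_1,\dots,z_n,y)\in\mathbb C^n\times\R^{N-2n}$; the variable $y$ is absent if $N$ is even. For an integer $m\ge2$ and a set $J\subseteq\{1,\dots,n\}$, let $X_{m,J}$ be the closed subspace of those $u\in H^1(\R^N)$ which, for every $k\in J$, are changed into $-u$ by each of the two maps
\[
z_k\mapsto\overline{z_k}\qquad\text{and}\qquad z_k\mapsto e^{i\pi/m}z_k.
\]
We abbreviate $X_m=X_{m,\{1,\dots,n\}}$. The rotations above generate a group $\cG_{m,J}$ of order $(2m)^{\#J}$, which leaves $|u|$ and $|\nabla u|$ invariant. A continuous function in $X_{m,J}$ vanishes on the \emph{walls} $\{\Imag z_k^m=0\}$, $k\in J$. The walls cut $\R^N$ into $(2m)^{\#J}$ \emph{chambers}, which are permuted transitively by $\cG_{m,J}$.

We finally define the threshold $\beta_m$ to which the energy per chamber will be compared. Let
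\[
\Lambda_m=\sum_{\ell\in\Z^n\cap[-m,m]^n}\frac1{(1+|\ell|)^\mu},\qquad
\kappa_0=\frac{2(N+\alpha)}{2+\alpha}=\frac{2\mu+4\alpha}{2+\alpha},\qquad\kappa=\min\{n,\kappa_0\}.
\]
We say that we are in the \emph{thin case} if $\mu\le\min\{n,4\}$, and in the \emph{thick case} otherwise. We set
\begin{equation}\label{beta}
\beta_m=\begin{cases}
\Lambda_m^{-\frac{N-2}{2+\alpha}}&\text{in the thin case},\\
m^{\kappa-n}&\text{in the thick case},
\end{cases}
\end{equation}
so that $0<\beta_m\le1$. In the thin case, $\Lambda_m\to\infty$ and $q=\bar p=1+\frac{2+\alpha}{N-2}$. In the thick case,
\begin{equation}\label{thick}
\kappa<\mu\qquad\text{and}\qquad q=1+\frac\alpha{N-\kappa}.
\end{equation}
Indeed, $\bar p=1+\frac\alpha{N-\kappa_0}$. If $\mu>n$, then \eqref{thick} follows from the second line of \eqref{q}. If $4<\mu\le n$, then $\kappa=\kappa_0<\mu$ and $q=\bar p$.

\section{Construction of a symmetric Poho\v zaev--Palais--Smale sequence}\label{sectionPPS}

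We call $F\in C^1(\R,\R)$ a \emph{truncated nonlinearity} if it is even, has compact support and satisfies $(H_1)$ and $(H_2)$. Such a function satisfies $(F_0)$, $(F_1)$ and $(F_2)$. The goal of this section is to produce almost critical points whose energy per chamber is much smaller than $\beta_m$.

\begin{proposition}\label{pps}
Let $F$ be a truncated nonlinearity. For every $\varepsilon>0$ there exist $m\ge2$, $b_m\in(0,\varepsilon m^n\beta_m]$ and a sequence $(v_j)_{j\in\N}$ in $X_m$ such that, as $j\to\infty$,
\begin{enumerate}
\item[(a)] $\cI(v_j)\to b_m$;
\item[(b)] $\cI'(v_j)\to0$ in $H^1(\R^N)'$;
\item[(c)] $\cP(v_j)\to0$.
\end{enumerate}
\end{proposition}

The level in question is
\[
b_m=\inf\Bigl\{\max_{[0,1]}\cI\circ\gamma\;\Big|\;\gamma\in C([0,1],X_m),\ \gamma(0)=0,\ \cI(\gamma(1))<0\Bigr\},
\]
which is positive by Proposition~\ref{mvs}(a). We estimate it with test functions supported in a solid torus of radius $m$ and of thickness $L$.

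\begin{lemma}\label{test}
There exists $C_0=C_0(N,\alpha)$ with the following property. Let $m\ge2$, and let $(L,\Theta)$ be either $(1,\Lambda_m)$ or $(m,m^\alpha)$. If $a>0$ satisfies
\[
|F(a)|=\max_{[0,a]}|F|\qquad\text{and}\qquad\Theta F(a)^2\ge C_0a^2,
\]
then $b_m\le C_0a^2m^nL^{N-n}$.
\end{lemma}

\begin{proof}
In this proof all constants, including those implicit in the symbol $\simeq$, depend only on $N$ and $\alpha$. Let
\[
A=\bigl\{x\in\R^N\mid m<|z_k|<m+L\text{ for }k=1,\dots,n,\text{ and }|y|<L\bigr\}.
\]
Since $A$ is a product of annuli and possibly of an interval, we have $|A|\simeq m^nL^{N-n}$ and
\[
|A\cap B_s(x)|\simeq\min\{s,m\}^n\min\{s,L\}^{N-n}\qquad\text{for every }x\in A\text{ and }s>0.
\]
Hence, for both choices of $L$, the potential $U=I_\alpha*\mathbf 1_A$ satisfies
\begin{equation}\label{U}
U(x)\simeq\int_0^\infty\min\{s,m\}^n\min\{s,L\}^{N-n}\frac{\dif s}{s^{\mu+1}}\simeq\Theta\qquad\text{for every }x\in A.
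\end{equation}

Let $Z$ be the union of $\R^N\setminus A$ and of all the walls. For $\theta\in(0,1)$ we define
\[
w(x)=a\min\Bigl\{1,\frac{\dist(x,Z)}\theta\Bigr\}\prod_{k=1}^n\sgn\bigl(\Imag z_k^m\bigr).
\]
This function is Lipschitz, belongs to $X_m$, and satisfies $\|w\|^2\le(1+\theta^{-2})a^2|A|$. The layer $A_\theta=\{x\in A\mid\dist(x,Z)<\theta\}$ has measure $|A_\theta|\le C\theta|A|$, because $L\ge1$ and consecutive walls are separated in $A$ by arcs of length at least $\pi$. Since $F$ is even, $F(0)=0$ and $|F|\le|F(a)|$ on $[-a,a]$, we can write
\[
F(w)=F(a)(\mathbf 1_A-h),\qquad\text{with }0\le h\le2\cdot\mathbf 1_{A_\theta}.
\]
By \eqref{U} we can fix $\theta=\theta(N,\alpha)$ so small that
\[
\cD(F(w))\ge F(a)^2\Bigl(\int_AU-4\int_{A_\theta}U\Bigr)\ge c\,\Theta F(a)^2|A|.
\]
If $C_0$ is large enough, it follows that $\cD(F(w))\ge\|w\|^2$.

As $N\ge3$, the path $\tau\in(0,2]\mapsto w(\cdot/\tau)\in X_m$ extends continuously by $0$ at $\tau=0$, and
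\[
2\cI\bigl(w(\cdot/\tau)\bigr)\le\bigl(\max\{\tau^{N-2},\tau^N\}-\tau^{N+\alpha}\bigr)\|w\|^2.
\]
The right-hand side is at most $\|w\|^2$ for $\tau\le1$ and is negative for $\tau>1$. Thus $b_m\le\frac12\|w\|^2\le Ca^2m^nL^{N-n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pps}]
By $(H_2)$ there are arbitrarily small numbers $a>0$ for which $|F(a)|/a^q$ is arbitrarily large. Replacing $a$ by a maximum point of $|F|$ on $[0,a]$ does not decrease this quotient, so we may assume that $|F(a)|=\max_{[0,a]}|F|$. By $(H_1)$, the quotient $a^2/F(a)^2$ is large when $a$ is small.

We take $(L,\Theta)=(1,\Lambda_m)$ in the thin case and $(L,\Theta)=(m,m^\alpha)$ in the thick case. In both cases $\Theta$ tends to infinity with $m$, and it grows by a bounded factor when $m$ increases by $1$. We can therefore choose $m\ge2$ such that
\[
C_0\frac{a^2}{F(a)^2}\le\Theta\le C\frac{a^2}{F(a)^2}.
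\]
By \eqref{beta} and \eqref{thick}, we have in both cases $L^{N-n}/\beta_m=\Theta^{1/(q-1)}$. Lemma~\ref{test} then gives
\[
\frac{b_m}{m^n\beta_m}\le C_0a^2\Theta^{\frac1{q-1}}\le C'\Bigl(\frac{a^q}{|F(a)|}\Bigr)^{\frac2{q-1}},
\]
and this is at most $\varepsilon$ for a suitable $a$.

With $m$ now fixed, we apply the argument of \cite{jea} to the $C^1$ functional
\[
\tilde{\cI}(s,v)=\cI\bigl(v(e^{-s}\cdot)\bigr)=\frac{e^{(N-2)s}}2\int_{\R^N}|\nabla v|^2+\frac{e^{Ns}}2\int_{\R^N}|v|^2-\frac{e^{(N+\alpha)s}}2\cD(F(v))
\]
on $\R\times X_m$. Dilations preserve $X_m$, so the mountain-pass level of $\tilde\cI$ is $b_m$, and it is approached by paths lying in $\{0\}\times X_m$. The minimax principle \cite[Theorem 2.8]{wil}, applied to such paths, provides points $(s_j,w_j)$ with $s_j\to0$, $\tilde\cI(s_j,w_j)\to b_m$ and $\tilde\cI'(s_j,w_j)\to0$. Let $v_j=w_j(e^{-s_j}\cdot)$. Then (a) holds, and so does (c), because $\partial_s\tilde\cI(s_j,w_j)=\cP(v_j)$. As $s_j\to0$, we also get $\cI'(v_j)\to0$ in $X_m'$. Finally, $F$ being even, $X_m$ is the set of fixed points of a group of linear isometries of $H^1(\R^N)$ which preserve $\cI$. The gradient of $\cI$ at $v_j$ thus belongs to $X_m$, and (b) follows.
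\end{proof}

\section{Convergence of the symmetric Poho\v zaev--Palais--Smale sequence}\label{sectionConvergence}

The group $\cG_{m,J}$ is finite, so a symmetric sequence can still split into pieces which drift apart. The energy per chamber survives such a splitting.

\begin{proposition}\label{conv}
Let $F$ be a truncated nonlinearity and let $(v_j)_{j\in\N}$ be a sequence in $X_m$ as in Proposition~\ref{pps}. Then there exist $J\subseteq\{1,\dots,n\}$ and a nontrivial solution $u\in X_{m,J}$ of \eqref{p} such that
\[
\frac{\|u\|^2}{(2m)^{\#J}}\le\frac{2(N+\alpha)}\alpha\,\frac{b_m}{(2m)^n}.
\]
\end{proposition}

\begin{proof}
By \eqref{IP}, we have $\limsup_{j\to\infty}\|v_j\|^2\le\frac{2(N+\alpha)}\alpha b_m$. Since $b_m>0$, Proposition~\ref{mvs}(c) gives points $x_j$ such that, along a subsequence, $v_j(\cdot+x_j)$ converges weakly to a nontrivial solution $u$. After a further extraction, each coordinate $z_k(x_j)$ either converges or tends to infinity. Let $J$ be the set of indices $k$ for which it converges. Replacing $u$ by a translate, we may assume that $z_k(x_j)=0$ for all $k\in J$ and all $j$. Then $v_j(\cdot+x_j)\in X_{m,J}$, and hence $u\in X_{m,J}$.

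Let $J'=\{1,\dots,n\}\setminus J$ and $R>0$. For large $j$, the $(2m)^{n-\#J}$ balls $B_R(gx_j)$, $g\in\cG_{m,J'}$, are pairwise disjoint, and the integral of $|\nabla v_j|^2+|v_j|^2$ is the same on each of them. By weak lower semicontinuity,
\[
(2m)^{n-\#J}\int_{B_R}\bigl(|\nabla u|^2+|u|^2\bigr)\le\liminf_{j\to\infty}\|v_j\|^2.
\]
It remains to let $R\to\infty$.
\end{proof}

\section{From symmetric solutions to small solutions}\label{sectionSmall}

We come to the estimate which allows us to remove the truncation. A standard regularity argument is not sufficient, because the total energy is unbounded as $m\to\infty$ and all the chambers contribute to the potential $I_\alpha*F(u)$.

\begin{proposition}\label{eps}
Let $F$ be a truncated nonlinearity. For every $\delta>0$ there exists $c_\delta>0$, independent of $m$ and $J$, such that every solution $u\in X_{m,J}$ of \eqref{p} with $\|u\|_{L^\infty}>\delta$ satisfies
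\[
\frac{\|u\|^2}{(2m)^{\#J}}\ge c_\delta\beta_m.
\]
\end{proposition}

The proof weighs two costs against each other. A wide peak carries a large Dirichlet energy. A narrow peak needs a large potential, which by Proposition~\ref{orbit} requires a large interaction energy.

\begin{proof}
The constants below may depend on $N$, $\alpha$, $F$ and $\delta$, but not on $m$, $J$ or $u$. We write $E=(2m)^{-\#J}\|u\|^2$ and $V=I_\alpha*F(u)$. If $F$ is supported in $[-S,S]$, then testing the equation against $(u-S)^+$ and $(-u-S)^+$ shows that $|u|\le S$. By Proposition~\ref{mvs}(b), $u$ is of class $C^1$.

Choose $x_0$ with $|u(x_0)|>\delta$, and let $\rho\in(0,\infty)$ be the distance from $x_0$ to the set $\{|u|\le\delta/2\}$.

\medskip\noindent\emph{Step 1: the cost of a wide peak.}
As $u$ vanishes on the walls, the ball $B_\rho(x_0)$ lies in a chamber $\Omega$, and $u\mathbf 1_\Omega\in H^1(\R^N)$. The Sobolev inequality yields
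\begin{equation}\label{wide}
E=\|u\mathbf 1_\Omega\|^2\ge c\Bigl(\int_{B_\rho(x_0)}|u|^{\frac{2N}{N-2}}\Bigr)^{\frac{N-2}N}\ge c'\rho^{N-2}.
\end{equation}
Since $\beta_m\le1$, we may assume from now on that $\rho\le\rho_0$, where the constant $\rho_0\in(0,1]$ is as small as we wish.

\medskip\noindent\emph{Step 2: a narrow peak needs a large potential.}
We use the interior gradient estimate
\[
\|\nabla u\|_{L^\infty(B_r(x_0))}\le C_N\bigl(r^{-1}\|u\|_{L^\infty}+r\|\Delta u\|_{L^\infty(B_{2r}(x_0))}\bigr)
\]
(see \cite[Theorem 3.9]{gt}, applied to mollifications of $u$), with $r=K\rho$ and $K=\max\{1,4C_NS/\delta\}$. There is a point of $\partial B_\rho(x_0)$ at which $|u|=\delta/2$, and therefore
\[
\frac\delta2\le\rho\|\nabla u\|_{L^\infty(B_\rho(x_0))}\le\frac\delta4+C_NK\rho^2\|\Delta u\|_{L^\infty(B_{2K\rho}(x_0))}.
\]
By the equation, $|\Delta u|\le S+\|F'\|_{L^\infty}|V|$. If $\rho_0$ is small enough, we thus find a point $x_1\in B_{2K\rho}(x_0)$ such that
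\begin{equation}\label{largeV}
|V(x_1)|\ge c_1\rho^{-2}.
\end{equation}

\medskip\noindent\emph{Step 3: the cost of a large potential.}
The elements of $\cG_{m,J}$ are the maps $g_\ell$ which multiply each $z_k$ by $e^{i\pi\ell_k/m}$, where $-m<\ell_k\le m$ for $k\in J$ and $\ell_k=0$ for $k\notin J$. For $k\in J$, the inclusion $B_\rho(x_0)\subset\Omega$ gives $\rho\le|z_k(x_0)|\sin\frac\pi{2m}\le\frac\pi{2m}|z_k(x_0)|$. Together with $|e^{i\pi\ell_k/m}-1|\ge2|\ell_k|/m$, this implies that $|g_\ell x_0-x_0|\ge\rho|\ell|$. Hence
\begin{equation}\label{sep}
|g_\ell x_1-x_1|\ge\rho|\ell|-4K\rho.
\end{equation}

We apply Proposition~\ref{orbit} at $x_1$ to $\sigma=F(u)$, which is $\cG_{m,J}$-invariant because $F$ is even. We take $t=c_2\rho^{-2/\alpha}$, with $c_2>0$ so small that the first term in that estimate is at most $\frac12c_1\rho^{-2}$. If $\rho_0$ is small enough, then $t\ge8K\rho$, and \eqref{sep} gives $t+|g_\ell x_1-x_1|\ge\frac12(t+\rho|\ell|)$. Moreover $\cD(\sigma)/\#\cG_{m,J}\le E$ by \eqref{Du}. In view of \eqref{largeV} we obtain
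\begin{equation}\label{narrow}
\rho^{\mu-4}\le CE\sum_{\ell\in\Z^n\cap[-m,m]^n}\frac1{(\tau+|\ell|)^\mu},\qquad\text{where }\tau=\frac t\rho=c_2\rho^{-\frac{2+\alpha}\alpha}\ge1.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
In the thin case, \eqref{narrow} gives $1\le CE\Lambda_m\rho^{4-\mu}$. Since $\mu\le4$, we can insert \eqref{wide} to get
\[
1\le C\Lambda_mE^{1+\frac{4-\mu}{N-2}}=C\Lambda_mE^{\frac{2+\alpha}{N-2}},
\]
that is, $E\ge c\beta_m$.

In the thick case we have $0<\kappa\le n$ and $\kappa<\mu$, and we claim that
\[
\sum_{\ell\in\Z^n\cap[-m,m]^n}\frac1{(\tau+|\ell|)^\mu}\le Cm^{n-\kappa}\tau^{\kappa-\mu}.
\]
If $\kappa<n$, this follows from $(\tau+|\ell|)^{-\mu}\le\tau^{\kappa-\mu}(1+|\ell|)^{-\kappa}$. If $\kappa=n$, then $\mu>n$ and the sum over all of $\Z^n$ is at most $C\tau^{n-\mu}$. Therefore \eqref{narrow} gives
\[
E\ge c\,m^{\kappa-n}\rho^{\mu-4}\tau^{\mu-\kappa}=c'\beta_m\,\rho^{-\frac{2+\alpha}\alpha(\kappa_0-\kappa)}\ge c'\beta_m,
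\]
because $\kappa\le\kappa_0$ and $\rho\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s_0>0$ be such that $F$ is even on $[-2s_0,2s_0]$, and let $\chi\in C_c^\infty((-2s_0,2s_0))$ be even and equal to $1$ on $[-s_0,s_0]$. Then $\chi F$ is a truncated nonlinearity. Given $\delta\in(0,s_0)$, we apply Propositions~\ref{pps} and~\ref{conv} to $\chi F$, with $\varepsilon$ small enough. We obtain $m$, $J$ and a nontrivial solution $u_\delta\in X_{m,J}$ of the truncated equation such that
\begin{equation}\label{below}
\frac{\|u_\delta\|^2}{(2m)^{\#J}}<\min\{1,c_\delta\}\,\beta_m.
\end{equation}
By Proposition~\ref{eps}, $\|u_\delta\|_{L^\infty}\le\delta$. Thus $u_\delta$ solves \eqref{p} with the original nonlinearity $F$.

By \eqref{Du} and the Hardy--Littlewood--Sobolev inequality,
\[
\|u_\delta\|^2\le C\,\cD(F(u_\delta))\le C'\Bigl(\sup_{0<|s|\le\delta}\frac{|F(s)|}{|s|^{1+\frac\alpha N}}\Bigr)^2\|u_\delta\|^{2+\frac{2\alpha}N}.
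\]
It follows from $(H_1)$ that $\|u_\delta\|\to\infty$ as $\delta\to0$, and then $\cI(u_\delta)\to\infty$ by \eqref{IP}. In view of \eqref{below}, the set $J$ is not empty when $\delta$ is small, so $u_\delta$ is odd with respect to a hyperplane $\{\Imag z_k=0\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
The conditions $(H_0)$ and $(H_1)$ hold. If $p<\bar p=q$, then so does $(H_2)$, and Theorem~\ref{main} applies. If $p>\bar p$, then after possibly replacing $F$ by $-F$ we have $sF'(s)\ge\bar pF(s)\ge0$ on some interval $[-\delta,\delta]$. By \eqref{virial}, a solution with $\|u\|_{L^\infty}\le\delta$ is trivial.
\end{proof}

\section{Symmetry breaking}\label{sectionBreaking}

In this section $N=3$ and $\alpha=2$, so that $\bar p=5$ and the potential $V=I_2*F(u)$ solves $-\Delta V=F(u)$. We first rule out radial solutions for the nonlinearity of Theorem~\ref{poly}. We allow a singularity at the origin, as this will be needed for Theorem~\ref{ground}.

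\begin{proposition}\label{noradial}
Let $F(s)=s^4+(2s)^8$, let $u\in H^1(\R^3)$ be radial with $F(u)\in L^1(\R^3)$, and let $V=I_2*F(u)$. If $VF(u)\in L^1(\R^3)$ and $-\Delta u+u=VF'(u)$ in $\R^3\setminus\{0\}$, then $u=0$.
\end{proposition}

\begin{proof}
We regard $u$ and $V$ as smooth functions of $r=|x|>0$, and we set $\delta=\frac14$, $w=ru$ and
\[
M(r)=\int_0^rs^2F(u(s))\dif s,\qquad M_\infty=\lim_{r\to\infty}M(r)<\infty.
\]
By Newton's theorem, $V'=-M/r^2$ and $0\le V\le M_\infty/r$. The equation reads $w''=w-rVF'(u)$. We use three functions, of energy, Morawetz and Poho\v zaev type respectively:
\begin{align*}
e&=\tfrac12u'^2-\tfrac12u^2+VF(u),\\
H&=\tfrac12w'^2-\tfrac12w^2+r^2VF(u)=r^2e+ruu'+\tfrac12u^2,\\
P&=r\bigl(H-\tfrac12uw'\bigr).
\end{align*}
Differentiating them, we find
\begin{align}
e'&=-\frac2ru'^2+V'F(u)\le0,\notag\\
H'&=rV\bigl(2F(u)-uF'(u)\bigr)-\frac{MM'}{r^2}\le-\frac{MM'}{r^2},\label{Hprime}\\
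P'&=r^2V\bigl(u^4-(2u)^8\bigr)-r^2u^2-\frac{MM'}r.\label{Pprime}
\end{align}
Note that $s^4-(2s)^8\le0$ when $|s|\ge\delta$. By the assumptions and Hardy's inequality, $r^2e$, $H$ and $P/r$ are integrable on $(0,\infty)$. Hence the nonincreasing functions $e$ and $H$ are nonnegative, and $P\to0$ along some sequence tending to $0$ and along some sequence tending to $\infty$.

\medskip\noindent\emph{Step 1.}
Let $r_0=\inf\{r>0\mid|u(r)|\le\delta\}$. We claim that
\begin{equation}\label{outside}
M(r)\le\delta r\quad\text{and}\quad|u(r)|\le\delta\qquad\text{for every }r>r_0.
\end{equation}
If $r_0>0$, then $P'\le-MM'/r$ on $(0,r_0)$, and $uw'=u^2+ruu'\le\delta^2$ at $r_0$. Integrating, we get
\begin{equation}\label{core}
H(r_0)+\frac1{r_0}\int_0^{r_0}\frac{MM'}s\dif s\le\frac{\delta^2}2.
\end{equation}
If $r_0=0$, then \eqref{Pprime} gives $P'\le\delta^4M_\infty r$, so that $H\le Cr+\frac12uw'$. Moreover $\liminf_{r\to0}uw'\le\delta^2$. Otherwise we would have $(w^2)'\ge2\delta_1^2r$ near $0$ for some $\delta_1>\delta$, whence $|u|\ge\delta_1$ near $0$, contrary to $r_0=0$. Thus \eqref{core} also holds in this case, with $H(r_0)=H(0^+)$ and without the integral.

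By \eqref{Hprime} and since $H\ge0$, we have $\int_{r_0}^\infty s^{-2}MM'\dif s\le H(r_0)$. For $r>r_0$ it follows from \eqref{core} that
\[
\frac{M(r)^2}{2r^2}\le\frac1{r_0}\int_0^{r_0}\frac{MM'}s\dif s+\int_{r_0}^r\frac{MM'}{s^2}\dif s\le\frac{\delta^2}2,
\]
where the first integral is again omitted if $r_0=0$. Next, suppose that $|u|>\delta$ somewhere in $(r_0,\infty)$. As $u\to0$ at infinity, $|u|$ then has a local maximum larger than $\delta$ in this interval. But at a critical point of $u$ we have $\frac12u^2=H-r^2e\le H(r_0)\le\frac12\delta^2$. This proves \eqref{outside}.

\medskip\noindent\emph{Step 2.}
Assume that $u\ne0$ and let $R=\frac34M_\infty>0$, so that $V\le\frac43$ on $[R,\infty)$.

If $R\le r_0$, then $V(u^4-(2u)^8)$ is nonpositive on $(0,r_0)$, and by \eqref{outside} it is at most $\frac43\delta^2u^2=\frac1{12}u^2$ on $(r_0,\infty)$. Hence $P'\le-\frac{11}{12}r^2u^2$ on $(0,\infty)$. This is impossible, since $P$ tends to $0$ along sequences at both ends.

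If $R>r_0$, we observe that $sF'(s)\le12\delta^2s^2=\frac34s^2$ for $|s|\le\delta$. By \eqref{outside} we get $ww''\ge0$ on $[R,\infty)$. The function $w^2$ is thus convex and integrable on this interval, and therefore nonincreasing. For $r\ge R$ we deduce that $|u(2r)|\le\frac12|u(r)|$ and $F(u(2r))\le\frac1{16}F(u(r))$. Consequently
\[
M_\infty-M(2R)=8\int_R^\infty r^2F(u(2r))\dif r\le\frac{M_\infty}2.
\]
By \eqref{outside}, $M_\infty\le2M(2R)\le4\delta R=\frac34M_\infty$, which is again a contradiction.
\end{proof}

Solutions of constant sign are handled by the method of moving planes \cite{gnn}, which was adapted to systems in \cite{bs} and to the Choquard equation in \cite{mz}. We include the argument in the form that we need.

\begin{proposition}\label{planes}
Let $F$ be even and convex, with $F(0)=0$ and $F'$ locally Lipschitz. Every bounded solution $u$ of \eqref{p} which does not change sign is radial with respect to some point.
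\end{proposition}

\begin{proof}
We may assume that $u\ge0$ and $u\ne0$. Since $F(u)\le Cu^2$, we have $V\in L^6\cap L^\infty$ and $\nabla V\in L^2$. Thus $u\in H^2(\R^3)$ is continuous and vanishes at infinity. Fix a direction, which we call $x_1$. Let $u_\lambda$ and $V_\lambda$ be the reflections of $u$ and $V$ in the plane $\{x_1=\lambda\}$. On $\Sigma_\lambda=\{x_1>\lambda\}$ we set $\varphi=(u-u_\lambda)^+$, $\psi=(V-V_\lambda)^+$ and $A_\lambda=\{\varphi>0\}$. Since $F$ and $F'$ are nonnegative and nondecreasing on $[0,\infty)$,
\[
-\Delta(V-V_\lambda)\le Cu\varphi\ \text{ in }\Sigma_\lambda,\qquad(-\Delta+1)(u-u_\lambda)\le C(V\varphi+u\psi)\ \text{ in }A_\lambda.
\]
We test against $\psi$ and $\varphi$, extended by $0$, and use the H\"older and Sobolev inequalities. We get $\|\psi\|_{L^6}\le C\|u\|_{L^2(A_\lambda)}\|\varphi\|$ and then
\begin{equation}\label{mp}
\|\varphi\|^2\le C\bigl(\|V\|_{L^6(A_\lambda)}+\|u\|_{L^2(A_\lambda)}^2\bigr)\|\varphi\|^2,
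\end{equation}
with $C$ independent of $\lambda$. Hence $A_\lambda=\emptyset$ for large $\lambda$.

Let $\lambda_0$ be the infimum of those $\lambda$ for which $A_{\lambda'}=\emptyset$ for all $\lambda'\ge\lambda$. It is finite because $u\in L^2\setminus\{0\}$. In $\Sigma_{\lambda_0}$ we have $u\le u_{\lambda_0}$ and $V\le V_{\lambda_0}$, so $(-\Delta+1)(u_{\lambda_0}-u)\ge0$. If $u\not\equiv u_{\lambda_0}$, then $u<u_{\lambda_0}$ in $\Sigma_{\lambda_0}$ by the strong maximum principle. In that case $\mathbf 1_{A_\lambda}\to0$ almost everywhere as $\lambda\to\lambda_0$, and \eqref{mp} forces $A_\lambda=\emptyset$ for $\lambda$ close to $\lambda_0$, a contradiction.

Thus $u$ has a plane of symmetry orthogonal to each direction. All these planes contain the centre of the smallest ball enclosing the compact set on which $u$ is maximal, so $u$ is radial with respect to this point.
\end{proof}

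\begin{proof}[Proof of Theorem~\ref{poly}]
Here $q=5$, so the existence follows from Theorem~\ref{main}. By translation invariance and Proposition~\ref{noradial}, no nontrivial bounded solution is radial with respect to a point. By Proposition~\ref{planes}, each of them changes sign.
\end{proof}

To obtain groundstates, we bring this nonlinearity back to critical growth beyond a large height.

\begin{proof}[Proof of Theorem~\ref{ground}]
Let $F(s)=s^4+(2s)^8$, and for $T\ge1$ define
\[
F_T(s)=\begin{cases}
F(s)&\text{if }|s|\le T,\\
1024\,T^3|s|^5-(768\,T^4-1)s^4&\text{if }|s|\ge T.
\end{cases}
\]
The function $F_T$ is even, convex and of class $C^1$, its derivative is locally Lipschitz, and it satisfies $(F_0)$ and $(F_1)$. We denote by $\mathcal S_T$ the set of nontrivial solutions of \eqref{p} with nonlinearity $F_T$, and by $c_T$ the infimum of their energies. Theorem~\ref{main} provides a nontrivial solution for $F$ with $|u|\le1$. It belongs to every $\mathcal S_T$, so $\sup_{T\ge1}c_T<\infty$.

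\medskip\noindent\emph{Step 1: solutions are bounded and do not vanish.}
Let $u\in\mathcal S_T$ and $V=I_2*F_T(u)$. By Proposition~\ref{mvs}(b), $u\in L^r$ for $2\le r<9$. Hence $F_T(u)\in L^1\cap L^{8/5}$, so $V\in L^\infty$ and $VF_T'(u)\in L^1\cap L^2$. It follows that $u\in H^2\subset L^\infty$.

The quantity $5F_T(s)-sF_T'(s)$ equals $s^4-768s^8$ for $|s|\le T$, and $-(768\,T^4-1)s^4$ for $|s|\ge T$. As $|F_T'(s)|\le5120\,T^3s^4$ for $|s|\ge T$, we have
\[
|F_T'(s)|+7\bigl(5F_T(s)-sF_T'(s)\bigr)\le C|s|^3\mathbf 1_{[-1,1]}(s).
\]
Here and in the rest of this step the constants do not depend on $T$. We multiply this inequality by $V\ge0$ and integrate. By \eqref{virial} and H\"older's inequality,
\[
\int_{\R^3}V|F_T'(u)|\le C\int_{\{|u|\le1\}}V|u|^3\le C\|V\|_{L^6}\Bigl(\int_{\R^3}|u|^{\frac52}\Bigr)^{\frac56}.
\]
By \eqref{Du}, $\|V\|_{L^6}\le C\|\nabla V\|_{L^2}=C\,\cD(F_T(u))^{1/2}\le C\|u\|$. The fundamental solution $e^{-|x|}/(4\pi|x|)$ of $-\Delta+1$ lies in $L^{5/2}(\R^3)$, so $\|u\|_{L^{5/2}}\le C\|VF_T'(u)\|_{L^1}$. Altogether,
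\begin{equation}\label{nonvan}
\|u\|\,\|u\|_{L^{5/2}}^{13/12}\ge c>0\qquad\text{for every }T\ge1\text{ and }u\in\mathcal S_T.
\end{equation}

\medskip\noindent\emph{Step 2: groundstates exist for every $T$.}
Let $(u_j)_{j\in\N}$ be a sequence in $\mathcal S_T$ whose energies tend to $c_T$. It is bounded in $H^1(\R^3)$ by \eqref{IP}, and bounded away from $0$ in $L^{5/2}$ by \eqref{nonvan}. By Lions' lemma \cite[Lemma 1.21]{wil}, after translations and along a subsequence, it converges weakly in $H^1$ and almost everywhere to some $u\ne0$. Then $F_T(u_j)\rightharpoonup F_T(u)$ in $L^{6/5}$, so the potentials converge weakly in $L^6$. Since $|F_T'(s)|\le C_T(1+s^4)$, Rellich's theorem gives $F_T'(u_j)\to F_T'(u)$ in $L^{6/5}_{\mathrm{loc}}$. Thus $u\in\mathcal S_T$. By Proposition~\ref{mvs}(b), \eqref{IP} and weak lower semicontinuity, the energy of $u$ is at most $c_T$, so $u$ is a groundstate.

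\medskip\noindent\emph{Step 3: for large $T$ no groundstate is radial.}
Otherwise there are $T_j\to\infty$ and groundstates $u_j\in\mathcal S_{T_j}$ which, after translation, are radial with respect to the origin. Let $V_j$ be their potentials. Since $c_{T_j}$ is bounded, \eqref{IP} and \eqref{Du} show that $\|u_j\|$ and $\|\nabla V_j\|_{L^2}^2=\int V_jF_{T_j}(u_j)$ are bounded. Along a subsequence, $u_j\rightharpoonup u$ in $H^1$, $V_j\rightharpoonup V$ in $L^6$ and $\nabla V_j\rightharpoonup\nabla V$ in $L^2$. By radial symmetry, $u_j$ and $V_j$ converge locally uniformly in $\R^3\setminus\{0\}$, and $u_j\to u$ in $L^{5/2}$. Hence $u\ne0$ by \eqref{nonvan}, and
\[
-\Delta u+u=VF'(u),\qquad-\Delta V=F(u)\qquad\text{in }\R^3\setminus\{0\}.
\]
The distribution $-\Delta V$ is nonnegative on $\R^3$, so it is a Radon measure. It does not charge the origin, because $\nabla V\in L^2$. Thus $F(u)$ is locally integrable and $-\Delta V=F(u)$ in $\R^3$. Since $|u(x)|\le C/|x|$, we have $F(u)\in L^1(\R^3)$, and since $V$ vanishes at infinity, $V=I_2*F(u)$. By Fatou's lemma, $VF(u)\in L^1(\R^3)$. This contradicts Proposition~\ref{noradial}.

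For large $T$, the groundstates for $F_T$ are therefore not radial with respect to any point. They are bounded by Step 1, so they change sign by Proposition~\ref{planes}.
\end{proof}

\end{document}
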